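\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Constrained Morse Functions and Cutting and Pasting]{Bordism of Constrained Morse Functions\\ by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morse function on a closed $n$-manifold is \emph{$k$-constrained} if its indices lie in $\{0,n\}\cup\{k,\dots,n-k\}$. Wrazidlo compared the generic bordism groups of such functions with the bordism groups of highly connected manifolds. We give a short proof of his theorem, based on classical results of Smale and Cerf and on one explicit fold map. It uses neither the two-index theorem of Hatcher--Wagoner, nor the handle extension technique of Gay--Kirby, nor Stein factorization. It also shows that one of the comparison maps is an isomorphism for $1<k\le n/2$.
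\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bordism of Morse functions is defined by maps into the plane, which play the part of one-parameter families of functions. The resulting groups go back to Ikegami and Saeki \cite{ikesae}, and Ikegami \cite{ike} computed them with Levine's elimination of cusps \cite{lev}. For functions whose only critical points are extrema, Saeki \cite{sae} obtained the groups of homotopy spheres instead, using Cerf's pseudo-isotopy theorem \cite{cer}.

Wrazidlo \cite{wra} studied the range between these two cases. A Morse function on a closed $n$-manifold is \emph{$k$-constrained} if all its indices belong to
\[
I_k=\{0,n\}\cup\{k,\dots,n-k\}.
\]
Let $\cG^n_k$ be the oriented bordism group of these functions when bordisms may have cusps, and let $\cC^n_k$ be the oriented $k$-connective bordism group (Definitions \ref{def:G} and \ref{def:C}). Our purpose is to give a simpler proof of the comparison theorem \cite[Theorem 1.1]{wra}. The last sentence of the following statement is not in \cite{wra}.

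\begin{theorem}\label{thm:main}
For $n\ge6$ and $1\le k<n$ the following maps are well-defined homomorphisms:
\begin{enumerate}[(i)]
\item $\varepsilon^n_k\colon\cC^n_k\to\cG^n_k$, which sends $[M]$ to the class of any $k$-constrained Morse function on $M$;
\item if $k>1$, $\delta^n_k\colon\cG^n_k\to\cC^n_{k-1}$, which sends $[f\colon M\to\R]$ to $[\sharp(M)]$.
\end{enumerate}
For $k>1$, the compositions $\delta^n_k\circ\varepsilon^n_k$ and $\varepsilon^n_{k-1}\circ\delta^n_k$ are the natural homomorphisms $\cC^n_k\to\cC^n_{k-1}$ and $\cG^n_k\to\cG^n_{k-1}$. If $1<k\le n/2$, then $\delta^n_k$ is an isomorphism.
\end{theorem}

The proof in \cite{wra} uses the theorems of Smale and Cerf together with three further tools: the two-index theorem \cite{hatwag}, a handle extension theorem derived from \cite{gaykir}, and the local classification of Stein factorizations. We replace these three tools as follows.

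\begin{enumerate}[(1)]
\item The class of a constrained function depends only on the underlying manifold (Proposition \ref{prop:unique}). Given two functions, we separate the lowest handle of one from the highest handle of the other. A third function then shares a handle with each, and induction reduces us to functions with a single index.
\item A cut-and-paste relation holds in $\cG^n_k$ (Proposition \ref{prop:cut}). Invariance under surgery is the case in which one of its three terms is a sphere. No map has to be extended over a handle.
\item A generic linear projection of a constrained map is a Morse function without indices $2,\dots,k-1$. Surgery on circles then gives part (ii) (Proposition \ref{prop:delta}).
\end{enumerate}

Several ingredients have precedents. The statement of Proposition \ref{prop:unique} is not claimed as new: for $k<n/2$ it follows from the two-index theorem, as in \cite{wra}, and deformations of minimal Morse functions were studied by Matumoto \cite{mat} and Sharko \cite{sha}. Our induction imitates the proof of the Jordan--H\"older theorem, and its base case adapts the usual argument that concordance implies isotopy (compare \cite{hud}). The relation in (2) is of the $SKK$ type. Wrazidlo \cite{wra2} related unconstrained bordism of Morse functions to $SKK$-groups and raised questions about the constrained case, and the case of connected sums is in \cite{sae,wra}. Linear projections of generic maps are a standard device \cite{fuk}.

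For completeness we also derive the second theorem of \cite{wra}, which concerns the group $\cM^n_k$ defined by bordisms without cusps. Let $C_\mu(f)$ be the number of critical points of index $\mu$, and put
\[
\Phi(f)=\bigl(C_\mu(f)-C_{n-\mu}(f)\bigr)_{\lfloor(n+3)/2\rfloor\le\mu\le n-k}.
\]
For $n=2l+1$ let $f_\alpha$ be the height function of $S^n$ after the birth of a pair of critical points of indices $l$ and $l+1$. Let $\gamma_i$, respectively $\kappa_i$, be the largest $k$ such that some closed oriented $4i$-manifold of odd Euler characteristic is $k$-connected, respectively has a $k$-constrained generic map to $\R^2$.

\begin{theorem}\label{thm:second}
For $n\ge4$ and $1<k\le n/2$ the homomorphism
\[
\beta^n_k\colon\cM^n_k\to\cG^n_k\oplus\Z^{\lfloor n/2\rfloor-k},\qquad f\mapsto([f],\Phi(f)),
\]
is onto. Its kernel is zero for even $n$ and is generated by $f_\alpha$ for odd $n$. For $n\equiv1\bmod4$ the kernel is a direct summand $\Z/2$. For $n=4i-1$ it is zero if $k\le\kappa_i$ and is $\Z/2$ if $k>\kappa_i$, and we have $\gamma_i\le\kappa_i\le\gamma_i+1$.
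\end{theorem}

Here we rely on elimination of cusps, as \cite{ike} and \cite{wra} do, and the gain is only that the three tools above are again avoided. The proof of Theorem \ref{thm:main} does not depend on this part.

\subsection*{Notation}
Manifolds and maps are smooth, and homology has integer coefficients. We write $-M$ for $M$ with reversed orientation and $\sharp(M)$ for the connected sum of the components of $M$, with $\sharp(\emptyset)=S^n$. Morse-theoretic terms are those of \cite{mil}.

\section{Connective Bordism}

\begin{definition}\label{def:C}
The group $\cC^n_k$ consists of the nonempty $k$-connected closed oriented $n$-manifolds modulo $k$-connected oriented bordisms. Addition is connected sum.
\end{definition}

\begin{lemma}\label{lem:circles}
Let $1<k<n$, and let $W$ be an oriented bordism between closed $n$-manifolds $M_0$, $M_1$ with $(k-1)$-connected components. If $W$ is homotopy equivalent to a CW complex without cells of dimensions $2,\dots,k-1$, then $[\sharp(M_0)]=[\sharp(M_1)]$ in $\cC^n_{k-1}$.
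\end{lemma}

\begin{proof}
We have $H_j(W)=0$ for $1<j<k$, and if $k>2$ every component of $W$ has free fundamental group. Add a component $S^n\times[0,1]$, join the components of each end by $1$-handles, and take the interior connected sum of the components. These operations preserve both properties, so we may assume that $W$ is connected with ends $\sharp(M_0)$ and $\sharp(M_1)$.

Perform surgery on circles that generate $\pi_1(W)$, choosing a free basis if $k>2$. The trace is homotopy equivalent to $W$ with $2$-cells attached along these circles, so it is $(k-1)$-connected. It is also obtained from the surgered manifold by attaching $n$-cells. Since $k-1\le n-2$, the surgered manifold is $(k-1)$-connected.
\end{proof}

\section{Preliminaries on Generic Maps into the Plane}

A map $W^{n+1}\to\R^2$ is \emph{generic} if each singular point is a \emph{fold point} $(u,x)\mapsto(u,Q(x))$ or a \emph{cusp} $(u,y,z)\mapsto(u,y^3+uy+Q(z))$, where $Q$ denotes a nondegenerate quadratic form. It is \emph{$k$-constrained} if at each fold point the index of $Q$ lies in $I_k$.

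\begin{definition}\label{def:G}
A \emph{bordism} between $k$-constrained Morse functions $f_0$, $f_1$ on closed oriented $n$-manifolds $M_0$, $M_1$ is an oriented bordism $W$ between these manifolds with a $k$-constrained generic map $G\colon W\to\R^2$. We require $G=f_0\times\id$ on a collar $M_0\times[0,\epsilon)$ and $G=f_1\times\id$ on a collar $M_1\times(1-\epsilon,1]$. The bordism classes $[f]$ form the group $\cG^n_k$ under disjoint union. Allowing only bordisms without cusps gives the group $\cM^n_k$.
\end{definition}

For the rest of this section let $n\ge6$ and $1<k<n$. If $M$ has a $k$-constrained Morse function, then each component of $M$ is $(k-1)$-connected and contains exactly one local minimum and one local maximum.

\subsection{Deformations of Morse Functions}

Call a compact triad $(V^n;N,N')$ \emph{simple} if $V$, $N$ and $N'$ are nonempty and simply connected. Functions on it are required to have $N$ and $N'$ as regular lowest and highest level sets. A Morse function on it is \emph{constrained} if its indices lie in $\{k,\dots,n-k\}$.

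Two constrained functions on a triad, or two $k$-constrained functions on a closed manifold, are \emph{equivalent}, $g\sim g'$, if they are joined by a path of such functions with finitely many generic births and deaths. In the closed case such a path $g_t$, made stationary near its ends, gives a bordism $(x,t)\mapsto(g_t(x),t)$. We will use four elementary facts.

\begin{enumerate}[(a)]
\item Moving a function by an isotopy gives an equivalent function. Functions with a common gradient-like field $\xi$ are also equivalent. Indeed, for a convex combination $g_t$ of them, $\xi g_t$ is positive except for nondegenerate zeros at the zeros of $\xi$, so $g_t$ is a Morse function.

\item If $g$ and $g'$ have a common regular sublevel set $U$, and are equivalent on $U$ and on the closure of its complement, then $g\sim g'$. To see this, rescale the two paths so that they fit together, and smooth them in a thin bicollar, keeping the derivative in the collar direction positive. This condition is convex, so the ends of the new path are equivalent to $g$ and $g'$.

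\item Let $U$ be a regular sublevel set of $g$, and let $D$ be the union of the left-hand discs of the critical points in $U$ for a gradient-like field $\xi$. Up to equivalence, and without changing $\xi$, we can shrink $U$ into any neighborhood of $N\cup D$. For this, slow $\xi$ down near $\partial V$ so that it vanishes there, and let $\phi_t$ be the flow. The sublevel sets $\phi_{-t}(U)$ of $g\circ\phi_t$ decrease to $N\cup D$. The same holds for superlevel sets and right-hand discs.

\item Suppose that $g$ is constrained and \emph{ordered}, that is, critical points of higher index have higher values. Then every regular level is simply connected. For on one of its sides all handles have index $\ge3$ as seen from the level, and that side is built from $N$ or $N'$ by handles of index $\ge2$. By van Kampen's theorem, the level cuts $V$ into two simple triads.
\end{enumerate}

We quote the following classical results. Statements (M1)--(M3) concern constrained functions on simple triads.

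\begin{enumerate}[(M1)]
\item A function can be ordered, and critical points of equal index can be put in any order or on one level \cite[\S4]{mil}.
\item If all critical points have index $j$, then any basis of $H_j(V,N)$ can be realized by left-hand discs \cite[Theorem 7.6]{mil}.
\item If there are just two critical points, of consecutive indices and with incidence number $\pm1$, then they can be cancelled \cite[6.4 and 6.5]{mil}.
\item Every simple triad has a Morse function with indices in $\{2,\dots,n-2\}$ \cite[Theorem 8.1]{mil}.
\item (Whitney trick.) Let $D^j$ and $C^{n-j}$ be transverse submanifolds of $V$, where $j\ge2$, $n-j\ge3$, and $V$ and $V\setminus C$ are simply connected. Two intersection points of opposite sign that lie on the same components of $D$ and $C$ can be removed by an isotopy fixed near the other ones \cite[Theorem 6.6]{mil}.
\item ($h$-cobordism theorem.) Let $Z^n$ be a compact bordism between manifolds with boundary $Z_0$, $Z_1$, with a product structure on the rest of $\partial Z$. If $Z$, $Z_0$, $Z_1$ are simply connected and $H_*(Z,Z_0)=0$, then the product structure extends over $Z$ \cite[\S3]{sma}.
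\end{enumerate}

The operations (M1)--(M3) are equivalences. Their proofs consist of changes of the field, changes of the function that keep the field, and Morse's cancellation, which is a path with a single death \cite{lau}. Our only other input is the pseudo-isotopy theorem in its functional form.

\begin{theorem}[Cerf \cite{cer}]\label{thm:cerf}
If $N$ is closed and simply connected of dimension $\ge5$, then the space of functions without critical points on the triad $N\times[0,1]$ is path connected.
\end{theorem}

The next lemma is Smale's theorem on minimal functions \cite{sma}, with the deformation recorded. Let $b_j$ be the rank of $H_j(V,N)$ and $t_j$ the least number of generators of its torsion subgroup. Call an ordered function \emph{minimal} if it has $b_j+t_j+t_{j-1}$ critical points of index $j$ for each $j$.

\begin{lemma}\label{lem:smale}
Let $(V;N,N')$ be a simple triad.
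\begin{enumerate}[(i)]
\item Every constrained function is equivalent to a minimal one, which has at most as many critical points.
\item If $H_j(V,N)=H_j(V,N')=0$ for $j<k$, then $V$ has a constrained function.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order the function. By (d) and (M2) we can realize bases in which the boundary maps of its handle chain complex are in Smith normal form. If an elementary divisor is $1$, cancel the corresponding pair by (M1) and (M3), and repeat. When no elementary divisor is $1$, the function is minimal.

(ii) By (M4) and the case $k=2$ of (i), there is a minimal function. It has no index $j<k$. It has no index $j>n-k$ either, because then $H^j(V,N)\cong H_{n-j}(V,N')=0$, so that $b_j=t_{j-1}=0$, and likewise $t_j=0$.
\end{proof}

\subsection{Uniqueness of Constrained Functions}

\begin{lemma}\label{lem:one}
Let $g$, $g'$ be constrained functions on a simple triad, all of whose critical points have the same index $j$. Then $g\sim g'$.
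\end{lemma}

\begin{proof}
Turning the triad over if necessary, assume $j\le n/2$, so that $n-j\ge3$. Put the critical points of each function on one level, and choose gradient-like fields $\xi$, $\xi'$. Let $D_a$, $D'_a$ be the oriented left-hand discs of $g$, $g'$, and let $C'_a$ be the right-hand discs of $g'$. Write $D=\bigcup D_a$ and $C'=\bigcup C'_a$.

By (M2) we may assume $[D_a]=[D'_a]$ in $H_j(V,N)$, so that $D_a\cdot C'_b=\delta_{ab}$. By the disc theorem we can move $(g,\xi)$ by an isotopy so that both functions have the same critical points $c_a$ and the same Morse charts, with $D_a=D'_a$ as oriented discs near $c_a$. The points $c_a$ then account for all the intersection numbers. Since $V\setminus C'\simeq N$, transversality and (M5) remove the other intersection points. Thus $D\cap C'$ consists of the points $c_a$, and $\xi=\xi'$ on an open neighborhood $\Omega$ of them.

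By (c) we may assume that $g'$ has a superlevel set $B$ that contains all critical points and satisfies $B\cap D\subset\Omega$. The closure $P$ of $V\setminus B$ is a product bordism from $N$ to $L=P\cap B$. A nonconstant trajectory of $\xi$ in $D$ can meet $L$ only where $\xi=\xi'$, so it crosses $L$ exactly once. Hence the trajectories from a thin tubular neighborhood of $\partial D\subset N$ to $L$ sweep out a tubular neighborhood $T$ of $D\cap P$ with a product structure. Let $Z$ be the closure of $P\setminus T$. As $D$ has codimension $\ge3$, both $Z$ and its two ends are simply connected, and
\[
H_*(Z,Z\cap N)\cong H_*(P,N\cup T)=0.
\]
By (M6) the product structure of $T$ extends over $P$. So $g'|_B$ extends to a function $h'$ on $V$ that has no further critical points and has positive derivative along $\xi$ on $D\cap P$. Then $\xi$ is gradient-like for $h'$ near $N\cup D$. A partition of unity gives a gradient-like field $\eta$ for $h'$ that equals $\xi$ near $N\cup D$.

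By (c) we may also assume that $g$ has a sublevel set $U$ that contains all critical points and on which $\eta=\xi$. Outside $U$ all trajectories of $\eta$ run from the upper boundary of $U$ to $N'$. Hence $\eta$ is gradient-like for a function $h$ that agrees with $g$ on $U$. Now $g\sim h$ and $h'\sim g'$ by Theorem \ref{thm:cerf} and (b), and $h\sim h'$ by (a).
\end{proof}

\begin{proposition}\label{prop:unique}
Any two constrained functions on a simple triad are equivalent. So are any two $k$-constrained Morse functions on a connected closed $n$-manifold.
\end{proposition}

\begin{proof}
We use induction on the number $m(V)$ of critical points of a minimal function. By Lemma \ref{lem:smale} we may assume that the given functions $g$, $g'$ are minimal, so they have the same indices. If no index or only one index occurs, apply Theorem \ref{thm:cerf} or Lemma \ref{lem:one}.

Otherwise make the critical values distinct. The lowest critical point of $g$ has some index $j$, and the highest critical point of $g'$ has an index $j'>j$. The left-hand disc of the former and the right-hand disc of the latter have total dimension $j+(n-j')<n$, so an isotopy makes them disjoint. By (c) we obtain
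\[
V=U\cup Z\cup B,\qquad U\cap B=\emptyset,
\]
where $U$ is a sublevel set of $g$ and $B$ a superlevel set of $g'$, each with one critical point, and $Z$ is the region between them. By (d) and van Kampen's theorem, $Z$, $U\cup Z$ and $Z\cup B$ are simple triads.

For $i<k$ the outer terms of the exact sequence
\[
H_i(U\cup Z,N)\to H_i(U\cup Z,U)\to H_{i-1}(U,N)
\]
vanish, because $g'$ and $g$ are constrained. Hence $H_i(Z,Z\cap U)=0$, and symmetrically $H_i(Z,Z\cap B)=0$. By Lemma \ref{lem:smale}(ii), $Z$ has a constrained function. Join it to $g|_U$ and $g'|_B$, after rescaling, to form a function $h$ on $V$. The restrictions of $g$ and $g'$ show that $m(Z\cup B)$ and $m(U\cup Z)$ are smaller than $m(V)$. So induction and (b) give $g\sim h\sim g'$.

On a connected closed manifold, use the disc theorem to give the two functions the same Morse charts at their minima and at their maxima. The complement of two small discs is a simple triad, and the claim follows from the first part and (b).
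\end{proof}

\subsection{Cutting and Pasting}

Let $A$ be a compact connected oriented $n$-manifold with nonempty boundary. Call $A$ a \emph{$k$-piece} if it has a Morse function with regular top level $\partial A$, one minimum, and all other indices in $\{k,\dots,n-k\}$. If $A$ and $\partial A$ are $(k-1)$-connected, then $A$ is a $k$-piece, by Lemma \ref{lem:smale}(ii) applied to the complement of a disc.

In particular, every $(k-1)$-connected closed oriented $n$-manifold $M$ has a $k$-constrained Morse function $f$. By Proposition \ref{prop:unique}, the class
\[
e(M)=e_k(M):=[f]\in\cG^n_k
\]
depends only on the oriented diffeomorphism type of $M$.

\begin{proposition}\label{prop:cut}
Let $A_1$, $A_2$, $A_3$ be $k$-pieces with the same oriented boundary $N$, and put $M_{ij}=A_i\cup_N-A_j$. Then the $M_{ij}$ are $(k-1)$-connected, and
\[
e(M_{13})=e(M_{12})+e(M_{23}).
\]
\end{proposition}

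\begin{proof}
Choose functions $a_i\colon A_i\to(-1,0]$ as in the definition, vanishing on $N$, and use them as collar coordinates. Together, $a_i$ and $-a_j$ form a $k$-constrained function on $M_{ij}$, so $M_{ij}$ is $(k-1)$-connected. Write
\[
M_{13}=A_1\cup(N\times[-1,1])\cup-A_3,
\]
and let $f$ be $a_1-1$, the projection, and $1-a_3$ on the three parts. Consider $f\times\id\colon M_{13}\times[-2,0]\to\R^2$. Over the half disc $\Delta=\{(s,t);\ s^2+t^2<1,\ t\le0\}$ this map is the projection $N\times\Delta\to\Delta$. Remove $N\times\Delta$ and glue in $A_2\times[\pi,2\pi]$, mapped by
\[
(x,\theta)\mapsto(1+a_2(x))\,(\cos\theta,\sin\theta).
\]
We obtain an oriented manifold $Y$ with a map to the plane. In Cartesian or polar coordinates this map is locally the product of a Morse function and an identity map, so it is $k$-constrained and has only folds. The boundary of $Y$ is $M_{13}$ over $t=-2$ and $M_{12}\sqcup M_{23}$ over $t=0$, and $s$ restricts to $k$-constrained functions there. Bending the semicircles to be vertical near $t=0$ and rescaling $t$ gives the required bordism.
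\end{proof}

\begin{corollary}\label{cor:sum}
The invariant $e$ vanishes on the double of any $k$-piece, in particular on $S^n$, and it is additive under connected sum. Hence $[f]=e(\sharp(M))$ for every $k$-constrained Morse function $f\colon M\to\R$.
\end{corollary}

\begin{proof}
For doubles take $A_1=A_2=A_3$. For connected sums take $A_2=D^n$. The last claim follows because $[f]$ is the sum of the values of $e$ on the components of $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $n\ge6$, and assume $1<k<n$ until the last step.

\begin{lemma}\label{lem:surgery}
Let $M'$ arise from a $(k-1)$-connected closed oriented $n$-manifold $M$ by surgery on $S^p\times D^{n-p}$. Suppose that $k\le p\le n-k-1$, or that $p=k-1$ and $k\le n/2$. Then $M'$ is $(k-1)$-connected and $e(M')=e(M)$.
\end{lemma}

\begin{proof}
In the first case take
\[
A_1=M\setminus(S^p\times\operatorname{int}D^{n-p}),\qquad A_2=S^p\times D^{n-p},\qquad A_3=D^{p+1}\times S^{n-p-1},
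\]
oriented so as to have the same boundary $S^p\times S^{n-p-1}$. These three manifolds and their boundary are $(k-1)$-connected; for $A_1$ this holds because $S^p$ has codimension $\ge k+1$. So they are $k$-pieces, and Proposition \ref{prop:cut} reads $e(M')=e(M)+e(S^n)=e(M)$.

In the second case $S^p$ is null-homotopic and $2p+2\le n$, so $S^p$ is isotopic to a standard sphere in a ball. Thus $M'$ is the connected sum of $M$ and a linear $S^{n-k}$-bundle $E$ over $S^k$. Since $k\le n-k$, this bundle has a section. So $E$ is the double of a disc bundle over $S^k$, which consists of a $0$-handle and a $k$-handle and is therefore a $k$-piece. Apply Corollary \ref{cor:sum}.
\end{proof}

\begin{proposition}\label{prop:eps}
Let $W$ be an oriented bordism between $(k-1)$-connected closed $n$-manifolds $M_0$ and $M_1$. Suppose that $W$ is $k$-connected, or that $W$ is $(k-1)$-connected and $k\le n/2$. Then $e(M_0)=e(M_1)$.
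\end{proposition}

\begin{proof}
Lemma \ref{lem:smale}, in dimension $n+1$, gives an ordered Morse function on $W$. Its indices lie in $\{k+1,\dots,n-k\}$ in the first case and in $\{k,\dots,n+1-k\}$ in the second. The handles of index $\le n-k$ lead from $M_0$ to a level $M$ by surgeries covered by Lemma \ref{lem:surgery}. Any remaining handles lead from $M_1$ to $M$ by surgeries with $p=k-1$. Hence $e(M_0)=e(M)=e(M_1)$.
\end{proof}

\begin{proposition}\label{prop:delta}
If $f_0\colon M_0\to\R$ and $f_1\colon M_1\to\R$ have the same class in $\cG^n_k$, then $[\sharp(M_0)]=[\sharp(M_1)]$ in $\cC^n_{k-1}$.
\end{proposition}

\begin{proof}
Let $G=(G_1,G_2)\colon W\to\R^2$ be a bordism, and put $\tau=G_2+aG_1$ with $a\in\R$. The differential of $G$ has rank one at a cusp, and $G$ immerses the fold curves. So by Sard's theorem we can choose $a$ such that no cusp is critical for $\tau$ and $\tau$ restricts to a Morse function on the fold curves.

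A critical point of $\tau$ is then a fold point. Near it, $\tau=\ell(u,Q(x))$ for a submersion $\ell(u,v)$ with $\ell_u(0)=0$, hence $\ell_v(0)\ne0$. The Hessian of $\tau$ is the sum of the nonzero term $\ell_{uu}(0)\,du^2$ and the Hessian of $\ell_v(0)\,Q$. So it is nondegenerate, of index $i$ or $i+1$ with $i\in I_k$. In particular, the indices $2,\dots,k-1$ do not occur.

On the two collars we have $\partial\tau/\partial t=1$. Changing $\tau$ there, with this derivative kept positive, we make $M_0$ and $M_1$ its lowest and highest levels. Thus $W$ is built from $M_0$ without handles of indices $2,\dots,k-1$. The function $f_0$ shows that $M_0$ needs no cells of these dimensions either, and Lemma \ref{lem:circles} applies.
\end{proof}

By Proposition \ref{prop:eps} and Corollary \ref{cor:sum}, $\varepsilon^n_k[M]=e_k(M)$ is a well-defined homomorphism for $k>1$. For $k=1$ the index condition is empty, and any oriented bordism carries a generic map that extends given Morse functions on its ends. So the class $e_1(M):=[f]\in\cG^n_1$ depends only on the oriented bordism class of $M$. Hence $\varepsilon^n_1$ is a well-defined homomorphism too, and the formula $[f]=e_1(\sharp(M))$ holds.

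Now let $k>1$. The map $\delta^n_k$ is well defined by Proposition \ref{prop:delta}, and it is additive by its definition. Clearly $\delta^n_k\varepsilon^n_k[M]=[M]$. For a $k$-constrained function $f\colon M\to\R$ we have
\[
\varepsilon^n_{k-1}\delta^n_k[f]=e_{k-1}(\sharp(M))=[f]\in\cG^n_{k-1}.
\]
Finally, for $k\le n/2$, Proposition \ref{prop:eps} shows that $e_k$ defines a map $\cC^n_{k-1}\to\cG^n_k$. It is inverse to $\delta^n_k$ by Corollary \ref{cor:sum}. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
For $n\ge6$ and $1<k\le n/2$, it follows that a $k$-constrained function on a homotopy $n$-sphere is zero in $\cG^n_k$ exactly when the sphere bounds a $(k-1)$-connected manifold. So the two filtrations in the last remark of \cite{wra} satisfy $G^n_k=C^n_{k-1}$.
\end{remark}

\section{Proof of Theorem \ref{thm:second}}

Let $n\ge4$ and $1<k\le n/2$, and write $\langle f\rangle$ for classes in $\cM^n_k$. The \emph{index} of a cusp is the index of $Q$ in a normal form whose target chart preserves orientation. For a $k$-constrained map it lies in $\{k,\dots,n-k-1\}$. We quote three results.

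\begin{enumerate}[(L1)]
\item Two cusps on a connected manifold whose indices add up to $n-1$ can be eliminated by a homotopy supported in the interior. This joins up the adjacent fold curves and creates no other singularities \cite[\S4]{lev}.
\item The number of cusps of a generic map from a closed manifold to $\R^2$ has the parity of the Euler characteristic \cite{thom}.
\item The vector $\Phi(f)$ is invariant under bordisms without cusps. For $n=2l+1\equiv1\bmod4$, so is $\Lambda(f)=\sum_{\mu\le l}\bigl(C_\mu(f)-\dim H_\mu(M;\mathbb{Q})\bigr)\bmod2$ \cite{ike}.
\end{enumerate}

For $k\le\lambda<n-k$ let $s_\lambda\in\cM^n_k$ be the class of the height function of $S^n$ after a birth of indices $\lambda$, $\lambda+1$. Undoing the birth and capping off with a disc gives a null-bordism $B_\lambda$ with a single cusp, of index $n-1-\lambda$.

\begin{lemma}\label{lem:cusps}
If $f$ has a null-bordism with cusps of indices $\lambda_1,\dots,\lambda_c$, then $\langle f\rangle+s_{\lambda_1}+\dots+s_{\lambda_c}=0$.
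\end{lemma}

\begin{proof}
Take the disjoint union of the null-bordism with the $B_{\lambda_j}$. Every component has a definite fold point. We connect the components by removing balls around such points and inserting tubes $S^n\times[0,1]$, each mapped to an immersed band by the height function times the identity. Then (L1) removes all cusps.
\end{proof}

So the kernel of the surjection $\cM^n_k\to\cG^n_k$ is generated by the $s_\lambda$. Applied to $B_\lambda$, the lemma gives $s_\lambda+s_{n-1-\lambda}=0$. The vectors $\Phi(s_\lambda)$ with $\lambda\ge n/2$ form a unitriangular basis of $\Z^{\lfloor n/2\rfloor-k}$. Hence $\beta^n_k$ is onto, and it is injective for even $n$. For $n=2l+1$ we have $\Phi(s_l)=0$, so the kernel is generated by $s_l=\langle f_\alpha\rangle$, and $2s_l=0$. If $n\equiv1\bmod4$, then $\Lambda(s_l)=1$, which gives the splitting.

Let $n=4i-1$. If $s_l=0$, glue $B_l$ to a null-bordism without cusps. The resulting closed manifold has one cusp, so $k\le\kappa_i$ by (L2). Conversely, if $k\le\kappa_i$, some closed oriented manifold has a $k$-constrained map with an odd number of cusps, and Lemma \ref{lem:cusps} gives $\sum s_{\lambda_j}=0$. Applying $\Phi$ shows that the indices $\lambda\ne l$ and $n-1-\lambda$ occur equally often. Hence $l$ occurs an odd number of times, and $s_l=0$.

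It remains to compare $\gamma_i$ and $\kappa_i$, which are both at least $1$ because of $\mathbb{C}P^{2i}$. Suppose $k=\kappa_i>1$. A map realizing $\kappa_i$ has a cusp, so $k\le l$. The proofs of Proposition \ref{prop:delta} and Lemma \ref{lem:circles} make its source $(k-1)$-connected by connected sums and surgeries. These preserve the parity of $\chi$, so $\kappa_i\le\gamma_i+1$.

Now suppose $k=\gamma_i>1$, and take a $k$-connected closed $4i$-manifold with odd $\chi$. The complement of two discs in it has an odd number of handles, with indices in $\{k+1,\dots,n-k\}$. For each handle, the proof of Lemma \ref{lem:surgery} gives a bordism made of cylinders, one manifold $Y$, and a disc that caps off $M_{23}=S^n$. Here
\[
\chi(Y)=\chi(M_{13})+\chi(S^p\times D^{n-p})-\chi(S^p\times S^{n-p-1})
\]
is even. Since $n$ is odd, $\chi$ is additive when these parts are glued. Adding two more discs yields a closed oriented manifold with odd $\chi$ and a $k$-constrained generic map. Hence $\gamma_i\le\kappa_i$, and Theorem \ref{thm:second} is proved. \qed

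\begin{thebibliography}{99}

\bibitem{cer} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.
\bibitem{fuk} T. Fukuda, \emph{Topology of folds, cusps and Morin singularities}, A F\^ete of Topology, Academic Press, 1988, 331--353.
\bibitem{gaykir} D.T. Gay, R. Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. \textbf{19} (2015), 2465--2534.
\bibitem{hatwag} A. Hatcher, J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).
\bibitem{hud} J.F.P. Hudson, \emph{Concordance, isotopy, and diffeotopy}, Ann. of Math. \textbf{91} (1970), 425--448.
\bibitem{ike} K. Ikegami, \emph{Cobordism group of Morse functions on manifolds}, Hiroshima Math. J. \textbf{34} (2004), 211--230.
\bibitem{ikesae} K. Ikegami, O. Saeki, \emph{Cobordism group of Morse functions on surfaces}, J. Math. Soc. Japan \textbf{55} (2003), 1081--1094.
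\bibitem{lau} F. Laudenbach, \emph{A proof of Morse's theorem about the cancellation of critical points}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013); arXiv:1307.2545.
\bibitem{lev} H.I. Levine, \emph{Elimination of cusps}, Topology \textbf{3}, suppl. 2 (1965), 263--296.
\bibitem{mat} T. Matumoto, \emph{On the minimal ordered Morse functions on compact simply-connected manifolds}, Publ. RIMS Kyoto Univ. \textbf{14} (1978), 673--684.
\bibitem{mil} J.W. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton Univ. Press, 1965.
\bibitem{sae} O. Saeki, \emph{Cobordism groups of special generic functions and groups of homotopy spheres}, Japan. J. Math. (N.S.) \textbf{28} (2002), 287--297.
\bibitem{sha} V.V. Sharko, \emph{Functions on manifolds: algebraic and topological aspects}, Transl. Math. Monogr. \textbf{131}, Amer. Math. Soc., 1993.
\bibitem{sma} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.
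\bibitem{thom} R. Thom, \emph{Les singularit\'es des applications diff\'erentiables}, Ann. Inst. Fourier \textbf{6} (1955--56), 43--87.
\bibitem{wra} D.J. Wrazidlo, \emph{Bordism of constrained Morse functions}, arXiv:1803.11177 (2018).
\bibitem{wra2} D.J. Wrazidlo, \emph{Cutting and pasting of Morse functions}, RIMS K\^oky\^uroku \textbf{2140} (2019).

\end{thebibliography}

\end{document}
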